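# Why the Modeler Is Bayesian: A Foundation for Experimental Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analyst ranks experiments that partially identify her subjects' utility functions. Payró and Piermont proposed three normative principles for such a ranking, but these admit rankings that no decision problem can justify. We apply ordinal versions of their principles to samples of every size and add two more. Results on one group do not change the ranking of experiments on an unrelated group, and a few summary statistics cannot outweigh an advantage repeated over a large sample. We prove that the analyst must then rank experiments by their value in a Bayesian decision problem, although the primitive contains no probabilities, lotteries, actions or payoffs. If she is risk neutral, her ranking of noiseless experiments reveals a unique prior and determines the value of every noisy experiment. We also characterize Shannon and Rényi entropy without assuming a prior.

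## 1. Introduction

This paper derives the Bayesian theory of experimental design from a ranking of experiments. In that theory (Raiffa and Schlaifer, 1961; Lindley, 1972), the analyst has a prior, a set of actions and a payoff function. She values an experiment by the expected payoff from acting on its result. But an analyst who wants to identify a subject's utility function often has no action in mind, and she may have no prior. Does rationality require her to behave as though she had both?

Payró and Piermont (2024), henceforth PP, propose three principles that should hold whatever her goals: *Information Monotonicity*, *Structural Invariance* and *Identification Separability*. Given a prior $\mu$ and expected utility over lotteries of experiments, these characterize *expected identification value*,
$$\sum_{W}\tau(W)\mu(W).$$
The sum runs over the sets $W$ that the experiment may identify, and $\tau\mu$ is subadditive. This class is strictly larger than the Bayesian one. Moreover, when the prior is not given, the representation cannot separate beliefs from the value of identification.

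We address both gaps by letting the analyst rank experiments on any number of subjects and adding two principles. *Unrelated Subjects* says that the best way to study a fresh group does not depend on what was learned about an earlier one. *Large-Sample Continuity* says that a strict advantage, repeated often enough, is not overturned by a few additional statistics. Neither principle mentions a use for the data, yet the five together force the analyst to act as if she had one.

**Discussion of Model and Results** • The primitive is an ordinal ranking of deterministic experiments. Theorem 1 shows that the principles imply a Bayesian representation on every sample. For a single subject they imply nothing more. The values of unrelated experiments combine as $x+y+\gamma xy$, where $\gamma$ describes the analyst's attitude toward risk in how much she learns. When $\gamma=0$, her ranking of follow-up experiments reveals her prior.

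A central step is a result about PP's own model that needs neither new principle. Theorem 2 shows that every expected identification value is Bayesian up to a universal constant times the value of one three-answer question. The constant does not depend on the number of types or the size of the experiment. This is why the error disappears under replication.

Theorem 3 extends the theory to noisy choice. Theorem 4 adds a symmetry axiom and obtains the entropy criteria, with Shannon entropy as the risk-neutral case.

**What the Principles Rule Out** • Suppose there are three equally likely types. Let $\tau$ equal $1$ on singletons, $-\frac12$ on pairs and $0$ on the whole set. This analyst satisfies PP's axioms. She values full identification at $1$ and each question "is the subject of type $i$?" at $0$.

No decision problem gives this ranking. If the question about type $i$ is worthless, then the default action is optimal for type $i$. If all three questions are worthless, so is full identification.

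The defect becomes visible with noise. A device that names one of the two wrong types at random always leaves a pair, so the analyst values it at $-\frac12$. She would pay to avoid free information.

Our domain contains no such device, but a large sample can imitate one. Make a long random list of statements, each excluding one type for every subject, and ask which is the first true statement. Once the list is fixed, this is a deterministic experiment. It reveals a little more than the device does, namely that the earlier statements are false. The proof controls the value of this additional information.

**Functional Forms** • The principles are satisfied by an analyst who makes a separate decision about each independently drawn subject and adds the payoffs. They are also satisfied by Lindley's (1956) expected information gain, by every Rényi entropy, and by the number of possible observations.

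**Outline** • Section 2 sets up the model, and Section 3 gives the axioms and the main theorem. Sections 4–6 treat approximation, noise and entropy. Section 7 covers infinitely many types. The Appendix contains the proofs.

### 1.1 Related Literature

Besides PP, the closest paper is Gilboa and Lehrer (1991). They start from a numerical function on the partitions of a measure space. They show that it is a value of information exactly when it is additive over cells and satisfies a family of balancedness inequalities, which we call fractional subadditivity. We derive both the numerical function and those inequalities from qualitative axioms.

Azrieli and Lehrer (2008) characterize Bayesian values and rankings of stochastic information structures. Jakobsen (2021) and Quah and Tang (2026) characterize other preferences on such domains. There, objective randomization is available, and an axiom such as Blackwell monotonicity can supply convexity directly. We have no randomization and require monotonicity only under refinement.

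Whitmeyer (2024) recovers the decision problem of an agent who is known to be Bayesian and whose prior is known. Lu (2019) and Tsakas (2022) separate beliefs from state-dependent utility using other data.

Subadditive and fractionally subadditive functions can differ by a factor logarithmic in the size of the ground set (Bhawalkar and Roughgarden, 2011). Theorem 2 gives an additive comparison that does not depend on that size. It combines the theorem of Kalton and Roberts (1983) with a random covering of the kind used by Kleinberg and Tardos (2002).

Several other ideas in the proofs have precedents. Obtaining fair lotteries from exchangeable trials goes back to von Neumann (1951). The rule $x+y+\gamma xy$ is familiar from Keeney (1974). Passing from covers to fractional covers by taking powers appears in Lovász (1975), and replication of experiments is central to Mu, Pomatto, Strack and Tamuz (2021). Ingarden and Urbanik (1962) derive probability from a numerical notion of information, while Paszkiewicz and Sobieszek (2012) characterize additive entropies of partitions under a given probability. The last step of Theorem 4 follows the large-deviations approach of Aubrun and Nechita (2011).

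## 2. General Model

### 2.1 Preliminaries

Let $\mathcal U$ be a finite set of at least two utility types, distinguishable by their choices. An *event* on $n$ subjects is a nonempty set of profiles $W\subseteq\mathcal U^n$. The analyst offers menus to the subjects and observes some function of their choices, which identifies an event. Following PP's Structural Invariance, we retain only what can be identified. Thus an *experiment* on $n$ subjects is a partition $P$ of $\mathcal U^n$ into events. As in PP, every partition is available.

Adding *idle* subjects, about whom nothing is observed, does not change an experiment. We use the following notation.

- $O$ is the uninformative experiment, and $|P|$ is the number of cells of $P$.
- $P\vee Q$ is the common refinement of $P$ and $Q$.
- $P\times Q$ runs $P$ and $Q$ on separate groups, and $P^n$ runs $P$ on $n$ separate groups.
- For $W\in P$, the experiment $P[W\to Q]$ runs $P$ and, if $W$ is observed, runs $Q$ on a fresh group. It replaces the cell $W$ by the cells $W\times V$, $V\in Q$.

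The primitive is a relation $\succcurlyeq$ on the set of all experiments.

### 2.2 Representation

A *Bayesian representation* of $\succcurlyeq$ is a function $F$ that represents $\succcurlyeq$ and has the following properties. For each $n$, there are a full-support prior $\mu_n$ on $\mathcal U^n$, a finite action set $A_n$ and a payoff function $\xi_n$ such that
$$F(P)=\sum_{W\in P}\ \max_{a\in A_n}\sum_{u\in W}\xi_n(a,u)\mu_n(u)\tag{$\star$}$$
for all experiments on $n$ subjects. In addition, the different sample sizes fit together:

**(B1)** $F$ is nonconstant, is invariant under permutations of subjects, and has $F(O)=0$.

**(B2)** There are a positive function $w$ on events and a real number $\gamma$ such that
$$F(P[W\to Q])=F(P)+w(W)F(Q),\qquad \sum_{W\in P}w(W)=1+\gamma F(P).$$

It follows that $F(P\times Q)=F(P)+F(Q)+\gamma F(P)F(Q)$. Put $\varphi(x)=\gamma^{-1}\log(1+\gamma x)$, with $\varphi(x)=x$ when $\gamma=0$. Then $C=\varphi\circ F$ is additive across groups. The last condition is:

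**(B3)** For every $Q$ and $k$,
$$C(Q^n\vee R)-C(Q^n)=o(n),$$
uniformly over experiments $R$ on the subjects of $Q^n$ with $|R|\le n^k$.

## 3. Normative Principles

The first axiom replaces PP's assumption of expected utility. The next three are ordinal forms of their principles.

**A1—Order.** $\succcurlyeq$ is complete and transitive, and not all experiments are indifferent.

**A2—Information Monotonicity.** If $P$ refines $Q$, then $P\succcurlyeq Q$.

The only structural detail left in our description of an experiment is the numbering of the subjects.

**A3—Structural Invariance.** $\sigma P\sim P$ for every permutation $\sigma$ of the subjects.

If $B$ is a union of cells of both $P$ and $R$, let $P_BR$ agree with $P$ on $B$ and with $R$ elsewhere. The irrelevance of counterfactual observations is then Savage's (1954) sure-thing principle.

**A4—Identification Separability.** If $B$ is a union of cells of each of $P,Q,R,R'$, then
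$$P_BR\succcurlyeq Q_BR\iff P_BR'\succcurlyeq Q_BR'.$$

The remaining axioms are new.

**A5—Unrelated Subjects.** For all $P,Q,R$ and $W\in P$,
$$Q\succcurlyeq R\iff P[W\to Q]\succcurlyeq P[W\to R].$$

This axiom also says that no type is considered impossible. It is appropriate when the subjects are separate instances of the analyst's problem. If she hopes to learn about a population from its members, a "subject" should be read as one whole population.

**A6—Large-Sample Continuity.** Let $P\succ Q$ be experiments on $m$ subjects, and fix $k$. For all sufficiently large $n$,
$$P^n\succcurlyeq Q^n\vee R$$
for every experiment $R$ on the $mn$ subjects with $|R|\le n^k$.

For example, $R$ may report a fixed number of head counts. The axiom says that such a report does not compensate for using the worse design on every group.

**Theorem 1.**

(a) *The relation $\succcurlyeq$ satisfies A1–A6 if and only if it has a Bayesian representation.*

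(b) *The function $F$ is unique up to a positive factor, and $w$ and the sign of $\gamma$ are unique. If $\gamma=0$, then $w$ is the law of independent draws from a full-support prior $\mu$, and one can take $\mu_n=\mu^n$.*

(c) *A nontrivial ranking of one-subject experiments extends to a relation satisfying A1–A6 if and only if it is represented by $(\star)$ for some finite decision problem.*

Since payoffs depend on the type, $(\star)$ alone cannot identify a prior. Identification comes from (B2). When $\gamma=0$, the probability of $W$ is the fraction of an experiment's value that remains when it is run only after $W$.

One comparison reveals the sign of $\gamma$. Fix $E\succ O$ and distinct types $u,u'$, and observe two subjects perfectly. The first plan runs $E$ on two fresh groups after $(u,u')$ and on none after $(u',u)$. The second runs it once after each. Their values differ by $\gamma\,w(\{(u,u')\})F(E)^2$. We call the analyst *risk neutral* if she is indifferent, that is, if $\gamma=0$.

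The derivation of $(\star)$ uses A6 only for $R$ with a bounded number of cells. The axiom cannot be dropped. Let $F_1$ be any nonconstant expected identification value with a full-support prior $\mu$. Let $P^{u_{-i}}$ be the partition that $P$ induces on subject $i$ when the other types are fixed at $u_{-i}$. Then
$$F(P)=\sum_i\mathbb E_{u_{-i}\sim\mu^{n-1}}\,F_1(P^{u_{-i}})$$
extends $F_1$ and satisfies A1–A5, (B1) and (B2). This applies in particular to the example in the Introduction.

## 4. The Distance to a Bayesian Analyst

We now return to PP's model. Let $Z$ be any finite set of types or profiles, with a full-support prior $\mu$. Let $\tau$ be an identification index, so that $\nu=\tau\mu$ is subadditive over disjoint unions, with $\nu(\varnothing)=0$.

Call an event $V$ *$\delta$-stable* if no three-answer question is worth more than $\delta$ once $V$ is known. That is, for every partition $R$ of $V$ with $|R|\le3$,
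$$\sum_{D\in R}\nu(D)-\nu(V)\le\delta\mu(V).$$

**Theorem 2.** *For every $\delta\ge0$ there is a finite decision problem $(A,\xi)$ such that, for every $\delta$-stable event $V$,*
$$\Big|\tau(V)-\max_{a\in A}\mathbb E_\mu[\xi(a,u)\mid V]\Big|\le180\,\delta.$$

Consequently, every experiment with $\delta$-stable cells, and every lottery over such experiments, has an expected identification value within $180\delta$ of its Bayesian value. The prior may have any correlation across subjects. The result is informative whenever a whole study is worth much more than one further question.

## 5. Noisy Choice

When subjects make errors, an observation need not rule out any type, and the posterior can be any belief. A ranking of one-subject partitions concerns only finitely many posteriors, so it cannot determine the value of noisy observations. Larger samples can.

Suppose the analyst is risk neutral, and write $\mu$ also for its product measures. For $W\subseteq\mathcal U^n$, let $r(W)$ be the gain in $F$ from splitting the cell $W$ into single profiles, divided by $\mu(W)$. This is the conditional value of completing the identification of these $n$ subjects.

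For $n$ groups of $m$ subjects each, let $T_n$ be the *tally*: the experiment that reports how many groups have each profile in $\mathcal U^m$. An analyst who learns that the frequencies are $q$ holds belief $q$ about each group. Noiseless experiments can therefore induce beliefs throughout the simplex.

**Theorem 3.** *Suppose A1–A6 hold and the analyst is risk neutral. There is a unique family of concave functions $H:\Delta(\mathcal U^m)\to[0,\infty)$, $m\ge1$, that vanish at point masses and satisfy:*

**(H1)** $F(P)=H(\mu^m)-\sum_{W\in P}\mu(W)H(\mu(\cdot\mid W))$ *for every $P$ on $m$ subjects.*

**(H2)** $H(q\otimes q')=H(q)+H(q')$.

**(H3)** *For every $q$ and $k$, uniformly over $|R|\le n^k$,*
$$H(q^n)-\sum_{D\in R}q^n(D)H(q^n(\cdot\mid D))=o(n).$$

*This family is given by*
$$H(q)=\lim_{n\to\infty}\frac1n\sum_{K\in T_n}q^n(K)\,r(K).\tag{1}$$

Thus $H$ is an uncertainty function in the sense of DeGroot (1962). Conditions (H2) and (H3) require additivity across groups and large-sample continuity to hold at every belief. Subject to these requirements, the ranking has exactly one Bayesian extension to noisy experiments with given likelihoods. It values each by the expected reduction in $H$, and by concavity it respects Blackwell's order.

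## 6. Shannon and Rényi Entropy

PP characterize Shannon entropy by axioms stated in terms of a given prior. They observe that it builds in an attitude toward risk. We can dispense with the prior and isolate that attitude. The following axiom strengthens A3 by allowing the relabeling of subjects to depend on the profile.

**A7—Symmetry.** If $\pi$ is a bijection of $\mathcal U^n$ that sends each profile to a rearrangement of itself, then $\pi P\sim P$.

**Theorem 4.** *The relation $\succcurlyeq$ satisfies A1–A7 if and only if it is represented by one of the following:*

(i) *the Rényi entropy $\frac1{1-\alpha}\log\sum_{W\in P}\mu(W)^\alpha$, for a full-support i.i.d. prior $\mu$ and $\alpha\in(0,\infty)$, where $\alpha=1$ means Shannon entropy;*

(ii) *$\log\sum_{W\in P}\max_{u\in W}\prod_i\kappa(u_i)$, for some $\kappa:\mathcal U\to(0,1]$ with maximum $1$.*

*The parameters are unique. The analyst is risk neutral exactly when the criterion is Shannon entropy.*

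Case (ii) with $\kappa\equiv1$ counts possible observations. Unlike A1–A6, Symmetry restricts the analyst's goals, since it prevents her from caring more about individual types than about other features of the profile.

## 7. Infinitely Many Types

Let $\Omega$ be an algebra on an arbitrary set $\mathcal U$, and let events be nonempty finite unions of measurable rectangles. Only the Boolean structure of $\Omega$ matters. In PP's expected utility environment, one can take the algebra generated by polyhedral cones, modulo ties.

Assume A1–A6 and fix $E\succ O$. Any finite collection of experiments, together with $E$, depends on only one finite partition of $\mathcal U$. Treat the cells of that partition as types, apply Theorem 1, and normalize $F(E)=1$. By uniqueness, the representations obtained from different partitions agree on their common domain.

Hence a single function $F$ represents $\succcurlyeq$, and on any finite set of experiments it is the value of a finite decision problem. A risk-neutral analyst has a unique finitely additive prior on $\Omega$ satisfying (B2).

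## Appendix A. Proofs

### A.1 Preliminaries: Fractional Partitions

Let $Z$ be finite, with a full-support probability $\mu$. A *fractional partition* of an event $V$ is a finite family of events $W_j$ and weights $\lambda_j>0$ with $\sum_j\lambda_j1_{W_j}=1_V$. Note that $\lambda_j\le1$ and $\Lambda:=\sum_j\lambda_j\ge1$. A set function $\nu$ is *fractionally subadditive* if $\nu(V)\le\sum_j\lambda_j\nu(W_j)$ for all fractional partitions.

The first lemma is the duality argument behind Gilboa and Lehrer's theorem.

**Lemma 1.** *Let $\mathcal E$ be a family of events. For $V\in\mathcal E$, let $\nu^*(V)$ be the minimum of $\sum_j\lambda_j\nu(W_j)$ over fractional partitions of $V$ by members of $\mathcal E$. There is a finite decision problem such that, for all $V\in\mathcal E$,*
$$\nu^*(V)\le\max_a\sum_{u\in V}\xi(a,u)\mu(u)\le\nu(V).$$

*Proof.* We may assume that $\mathcal E$ is nonempty. The linear program defining $\nu^*(V)$ is feasible and bounded. Its dual gives a signed measure $m_V$ with $m_V(V)=\nu^*(V)$ and $m_V(W)\le\nu(W)$ for all $W\in\mathcal E$. Take $A=\mathcal E$ and $\xi(V,u)=m_V(\{u\})/\mu(u)$. ∎

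We use the following theorem of Kalton and Roberts (1983).

> Suppose $f$ is a real function on an algebra of sets, $f(\varnothing)=0$, and $|f(B)+f(B')-f(B\cup B')|\le\Delta$ for all disjoint $B,B'$. Then there is a finitely additive signed measure $m$ with $|f(B)-m(B)|\le45\Delta$ for all $B$.

Ho and Kania (2026) reduce $45$ to $18.71$, which would reduce the constant in Theorem 2 to $75$.

**Lemma 2.** *Let $\nu$ be subadditive over disjoint unions, with $\nu(\varnothing)=0$. Let $(W_j,\lambda_j)$ be a fractional partition of $V$, and suppose that $V$ and all $W_j$ are $\delta$-stable. Then*
$$\nu(V)\le\sum_j\lambda_j\nu(W_j)+360\,\delta\mu(V).$$

*Proof.* Let $W$ be $\delta$-stable. For disjoint $B,B'\subseteq W$, subadditivity gives
$$0\le\nu(B)+\nu(B')-\nu(B\cup B')\le\nu(B)+\nu(B')+\nu\big(W\setminus(B\cup B')\big)-\nu(W)\le\delta\mu(W).$$
So on subsets of $W$, the function $\nu$ is within $45\delta\mu(W)$ of a signed measure. If a random set $D\subseteq W$ contains each point of $W$ with the same probability $t$, it follows that
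$$\mathbb E\,\nu(D)\le t\nu(W)+90\,\delta\mu(W).\tag{2}$$

If $\Lambda=1$, every $W_j$ equals $V$ and there is nothing to prove. Otherwise put $p=1/\Lambda$ and $N=\lfloor\Lambda\rfloor$. Draw indices $j_1,\dots,j_N$ independently with probabilities $p\lambda_j$. Each draw covers any given point of $V$ with probability $p$.

Let $D_s$ be the part of $W_{j_s}$ not covered by earlier draws, and let $D_0$ be the part of $V$ that is never covered. These sets partition $V$. Given $j_s=j$, the set $D_s$ contains each point of $W_j$ with probability $(1-p)^{s-1}$. Subadditivity and (2) give
$$\nu(V)\le(1-p)^N\nu(V)+90\delta\mu(V)+\sum_{s=1}^N\sum_jp\lambda_j\Big[(1-p)^{s-1}\nu(W_j)+90\delta\mu(W_j)\Big].$$
Put $\theta=1-(1-p)^N$. Since $Np\le1$ and $\sum_j\lambda_j\mu(W_j)=\mu(V)$,
$$\theta\nu(V)\le\theta\sum_j\lambda_j\nu(W_j)+180\,\delta\mu(V).$$
Finally, $(1-p)^{-N}\ge1+N/(\Lambda-1)\ge2$, so $\theta\ge\frac12$. ∎

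### A.2 Proof of Theorem 1

Lemmas 3–6 assume A1–A6. In the first two, we regard events as cylinder sets in $\mathcal U^{\mathbb N}$.

A *comparison* is a pair $(P,Q)$ of finite partitions of the same event, called its base. Its *sign* is positive, zero or negative according as $P\cup R$ is better than, indifferent to or worse than $Q\cup R$. Here $R$ is any partition of the complement of the base. By A4 the choice of $R$ is irrelevant. Three facts follow.

1. Adding or deleting common cells does not change the sign.
2. A union of nonnegative comparisons with disjoint bases is nonnegative, and is positive if one of them is. To see this, make the replacements one at a time. The same holds with signs reversed.
3. The sign is unchanged by permuting subjects (A3), or by passing to $(W\times P,W\times Q)$ for an event $W\subseteq\mathcal U^n$ (A5 and fact 1).

**Lemma 3.** *There are a totally ordered abelian group $G$ and elements $[P,Q]\in G$, each with the sign of $(P,Q)$, such that*
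$$[P,Q]+[Q,R]=[P,R],\qquad[P\cup P',Q\cup Q']=[P,Q]+[P',Q'],$$
*where the bases in the second identity are disjoint. These elements are invariant under permutations of subjects. There are also commuting, strictly increasing, additive maps $w(W):G\to G$ with*
$$[W\times P,W\times Q]=w(W)[P,Q],$$
*and these satisfy $w(W\times V)=w(W)w(V)$, $w(\sigma W)=w(W)$ and $w(\mathcal U)=1$.*

*Proof.* Fix distinct types $u,u'$. The *tag* $t_i\subseteq\mathcal U^\ell$ consists of the single profile with $u$ in position $i$ and $u'$ elsewhere. To a list of comparisons $x=((P_i,Q_i))_{i\le k}$, assign the sign of the comparison
$$\langle x\rangle=\Big(\bigcup_it_i\times P_i,\ \bigcup_it_i\times Q_i\Big),$$
formed with any $\ell\ge k$. By fact 3, this sign does not depend on $\ell$ or on which distinct tags are used. A one-entry list has the sign of its entry.

By fact 2, concatenating nonnegative lists gives a nonnegative list, which is positive if one of them is. The same holds with signs reversed. Let $-x$ reverse every comparison in $x$; this reverses the sign.

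The lists $((P,Q),(Q,P))$ and $((P,Q),(Q,R),(R,P))$ have sign zero. Indeed, a cyclic permutation of the tags preserves the base of $\langle x\rangle$ and carries one side to the other, so A3 applies.

Identify $x$ and $y$ when the concatenation of $x$ and $-y$ has sign zero. The preceding observations show that the classes form a totally ordered abelian group $G$. Write $[P,Q]$ for the class of a one-entry list. The three-entry list above gives the first identity. Fact 1 gives $[P\cup R,Q\cup R]=[P,Q]$. Together with the first identity, this gives the second.

A permutation of finitely many subjects preserves the sign of every list. It therefore induces an order automorphism of $G$ of finite order. Such a map is the identity, since $\sigma g>g$ would imply $\sigma^rg>g$ for every $r\ge1$, and likewise for $\sigma g<g$.

Prefixing every entry of a list by $W$ also preserves signs, by fact 3. This defines $w(W)$. Multiplicativity is immediate. The remaining properties follow from permutation invariance, since $V\times W$ is a permutation of $W\times V$ and $\mathcal U\times P$ is a permutation of $P$. ∎

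For an experiment $P$, put
$$F(P)=[P,O],\qquad\hat P=\sum_{W\in P}w(W).$$
Then $F$ represents $\succcurlyeq$, and $F\ge0$ by A2. Every $[P,Q]$ is a difference of two values of $F$. Lemma 3 also gives
$$F(P[W\to Q])=F(P)+w(W)F(Q),\qquad F(P\times Q)=F(P)+\hat PF(Q).\tag{3}$$

**Lemma 4.** *The group $G$ embeds in $\mathbb R$ as an ordered group, and $F$ then satisfies (B1)–(B3).*

*Proof.* Let $P_0\succ Q_0$, put $x=F(P_0)-F(Q_0)$, and let $E$ be any experiment. We first show that some multiple of $x$ is at least $F(E)$.

Use tags of length three, and write $t$ for their common weight. Let $P$ report which of the three tags occurred, if any, and then run $P_0$ after $t_1$ and after $t_2$. Let $Q$ be the same, except that it runs $Q_0$ after $t_2$. Then $F(P)-F(Q)=tx>0$. On nonnegative elements of $G$,
$$\hat P\le2\hat Q,\qquad\hat Q\ge t.$$
The first inequality uses the cells following $t_1$, and the second uses the cell $t_3$.

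Add enough idle subjects to $P$ and $Q$ to run $E$ on them. By A6, $P^n\succcurlyeq Q^n\times E$ for some $n$. Replacing copies of $Q$ by $P$ one at a time and using (3), we get
$$\hat Q^{n-1}tF(E)\le\hat Q^nF(E)\le F(P^n)-F(Q^n)=\sum_{i=0}^{n-1}\hat P^i\hat Q^{n-1-i}tx\le2^n\hat Q^{n-1}tx.$$
Since $\hat Q^{n-1}t$ is strictly increasing, $F(E)\le2^nx$.

Now let $g>0$ and $h$ be elements of $G$. Represent them by lists, and use tags of a common length and weight $t$. Then $tg$ and $th$ are classes of single comparisons. Hence $tg=F(P_0)-F(Q_0)$ and $th\le F(E)$ for suitable experiments. It follows that $h\le Ng$ for some $N$.

So $G$ is Archimedean, and by Hölder's theorem it embeds in $\mathbb R$. A strictly increasing additive map from a nonzero subgroup of $\mathbb R$ into $\mathbb R$ is multiplication by a positive constant. Thus each $w(W)$ is a positive number. Property (B1) is clear.

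Fix $E$ with $F(E)>0$. Since $F(P\times E)=F(E\times P)$, equation (3) gives $\hat P=1+\gamma F(P)$ with $\gamma=(\hat E-1)/F(E)$. This proves (B2).

For (B3), fix $Q$, $k$ and $l$, and apply A6 to $Q^l\times E\succ Q^l$. For large $N$ and $|R|\le N^{k+1}$,
$$C(Q^{lN}\vee R)-C(Q^{lN})\le N\,C(E).$$
Given $n$, take $N=\lceil n/l\rceil$. Appending $lN-n$ copies of $Q$ does not change the difference in (B3), because $C$ is additive. Also $n^k\le N^{k+1}$ for large $n$. So the upper limit of the maximal difference divided by $n$ is at most $C(E)/l$. Let $l\to\infty$. ∎

For a partition $R$ of an event $W$, define its *conditional value* by
$$F(R\mid W)=[R,\{W\}]/w(W)\ge0.$$
It is unchanged by permuting subjects, or by multiplying both $R$ and $W$ by another event. If $\gamma\ne0$, (B2) gives
$$1+\gamma F(R\mid W)=\sum_{D\in R}w(D)\big/w(W).\tag{4}$$

The next lemma shows that (B3) holds conditionally, even on very unlikely product events.

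**Lemma 5.** *Fix events $W_1,\dots,W_s$ and an integer $k$. Then $\varphi(F(R\mid W))=o(n)$, uniformly over products $W=W_{j_1}\times\dots\times W_{j_n}$ and partitions $R$ of $W$ with $|R|\le n^k$.*

*Proof.* Put $W_0=W_1\times\dots\times W_s$. Up to a permutation, each such $W$ is a factor of $W_0^n$. So we may assume $W=W_0^n$.

Let $Q$ report whether $W_0$ occurred, and put $\theta=w(W_0)/\hat Q$. Fix an integer $L\ge2/\theta$ and let $N=Ln$. Define an experiment $R'$ on $N$ groups as follows. If at least $n$ groups lie in $W_0$, it reports the cell of $R$ containing the first $n$ of them. Otherwise it reports one fixed cell of $R$. Then $|R'|\le n^k$. With $x=F(R\mid W)$,
$$F(Q^N\vee R')-F(Q^N)=\hat Q^Np_nx,\qquad p_n=\Pr\big(\mathrm{Bin}(N,\theta)\ge n\big)\ge1-e^{-n/4}.$$
The last inequality is Chernoff's bound. Since $\hat Q^N=1+\gamma F(Q^N)$, the corresponding difference in $C$ is $\varphi(p_nx)$. By (B3), this is $o(n)$ uniformly in $R$.

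If $\gamma\ge0$, concavity gives $\varphi(x)\le\varphi(p_nx)/p_n=o(n)$. If $\gamma<0$, then $0<1+\gamma x\le1$ by (4), and
$$e^{-o(n)}\le1+\gamma p_nx=(1-p_n)+p_n(1+\gamma x)\le e^{-n/4}+(1+\gamma x).$$
Hence $1+\gamma x\ge e^{-o(n)}$, as required. ∎

For $W\subseteq\mathcal U^m$, let $\rho(W)$ be the gain in $F$ from splitting $W$ into single profiles. Put $\nu=-\rho$ if $\gamma=0$ and $\nu=w/\gamma$ otherwise. All these set functions are taken to vanish at $\varnothing$. In either case, on $m$ subjects,
$$F(P)=\sum_{W\in P}\nu(W)-\nu(\mathcal U^m),\tag{5}$$
and $\nu$ is subadditive over disjoint unions by A2.

If $\gamma=0$, then $\sum_{W\in P}w(W)=1$ for all $P$, so $w$ is a probability. It is multiplicative, so it is i.i.d., and we write $w=\mu$. Splitting one factor at a time gives
$$\rho(W\times V)=\mu(V)\rho(W)+\mu(W)\rho(V).\tag{6}$$

**Lemma 6.** *For every $m$, the function $\nu$ is fractionally subadditive on $\mathcal U^m$.*

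*Proof.* Let $(W_j,\lambda_j)$ be a fractional partition of $V$. For $J=(j_1,\dots,j_n)$, put $W_J=\prod_iW_{j_i}$ and $\lambda_J=\prod_i\lambda_{j_i}$. These form a fractional partition of $V^n$. Put $\beta=\sum_j\lambda_jw(W_j)$, so that $\sum_J\lambda_Jw(W_J)=\beta^n$.

*Case $\gamma=0$.* By Lemma 5, $V^n$ and all $W_J$ are $\delta_n$-stable, with $\delta_n=o(n)$. Lemma 2 and (6) give
$$n\mu(V)^{n-1}\nu(V)\le n\mu(V)^{n-1}\sum_j\lambda_j\nu(W_j)+360\,\delta_n\mu(V)^n.$$
Divide by $n\mu(V)^{n-1}$ and let $n\to\infty$.

*Case $\gamma>0$.* Here $w$ is subadditive, and we must show $w(V)\le\beta$. Fix $\varepsilon>0$. By Lemma 5 and (4), for large $n$ every $D\subseteq W_J$ has $w(D)\le e^{\varepsilon n}w(W_J)$.

Draw $N=\lceil\Lambda^n(n\log|V|+2)\rceil$ indices independently with probabilities $\lambda_J/\Lambda^n$. The drawn sets fail to cover $V^n$ with probability at most $|V|^ne^{-N/\Lambda^n}\le e^{-2}$. By Markov's inequality, their total weight is at most $2N\Lambda^{-n}\beta^n$ with probability at least $\frac12$. So some draw gives a cover with at most this weight. Make its sets disjoint and apply subadditivity:
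$$w(V)^n\le2(n\log|V|+3)\,e^{\varepsilon n}\beta^n.$$
Take $n$th roots, let $n\to\infty$, and then let $\varepsilon\to0$.

*Case $\gamma<0$.* Here $w$ is superadditive, hence monotone, and we must show $w(V)\ge\beta$. Fix $\varepsilon>0$ and an integer $k>\varepsilon^{-1}\log|V|$.

Select each $J$ independently with probability $e^{-\varepsilon n}\lambda_J$. Let $D_J$ be the set of points of $W_J$ that lie in no selected $W_{J'}$ with $J'\ne J$. This set is independent of whether $J$ is selected. It omits any given point of $W_J$ with probability at most $e^{-\varepsilon n}$.

Thus $k$ independent copies $D_J^1,\dots,D_J^k$ cover $W_J$ with probability at least $1-|V|^ne^{-\varepsilon kn}$, which exceeds $\frac12$ for large $n$. When they do, make them disjoint. Lemma 5, equation (4) and monotonicity then give $\sum_iw(D_J^i)\ge e^{-\varepsilon n}w(W_J)$ for large $n$. Therefore
$$\mathbb E\,w(D_J)\ge e^{-\varepsilon n}w(W_J)/(2k).$$
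The sets $D_J$ with $J$ selected are disjoint subsets of $V^n$. By superadditivity,
$$w(V)^n\ge\sum_Je^{-\varepsilon n}\lambda_J\,\mathbb E\,w(D_J)\ge e^{-2\varepsilon n}\beta^n/(2k).$$
Take roots and limits as before. ∎

*Proof of Theorem 1.* (a) Assume the axioms. Lemma 4 gives (B1)–(B3). Lemmas 1 and 6, together with (5), give $(\star)$ for any full-support $\mu_n$, after subtracting the constant $\nu(\mathcal U^n)$ from all payoffs.

Conversely, $(\star)$ implies A2 and A4, (B1) implies A1 and A3, and (B2) implies A5. If $P\succ Q$, then $C(P^n)-C(Q^n)$ is a positive multiple of $n$, so (B3) implies A6.

(b) Let $F'$ be any representation that is a sum over cells, up to a constant, and satisfies (B1) and the first identity of (B2) with weights $w'$. For a comparison $(P,Q)$, put $d(P,Q)=F'(P\cup R)-F'(Q\cup R)$. This does not depend on $R$ and is additive over disjoint bases. Prefixing by $W$ multiplies it by $w'(W)$. By (B1), tags of a given length have equal weight.

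Hence every list has the sign of $\sum_id(P_i,Q_i)$. So $d$ induces a strictly increasing additive map $G\to\mathbb R$, and $F'$ is a positive multiple of $F$. By (B2), $w$ and the sign of $\gamma$ are unique. The claims for $\gamma=0$ were proved above.

(c) Necessity follows from (a). Conversely, take a one-subject decision problem $(\mu,A,\xi)$, normalized so that $O$ has value zero. On $n$ subjects, use the prior $\mu^n$, the actions $A^n$ and the payoff $\sum_i\xi(a_i,u_i)$. Then (B1) and (B2) hold with $w=\mu$ and $\gamma=0$.

For (B3), condition on a cell of $Q^n$. The profiles $Y_1,\dots,Y_n$ of the groups remain independent, so their mutual informations with the outcome of $R$ satisfy $\sum_iI(Y_i;R)\le\log|R|$. By Pinsker's inequality, the gain on group $i$ is at most $c\sqrt{I(Y_i;R)}$, where $c$ depends only on $\xi$ and the group size. The total gain is therefore at most $c\sqrt{nk\log n}=o(n)$. ∎

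### A.3 Proof of Theorem 2

Let $\mathcal E$ be the family of $\delta$-stable events. Lemma 2 gives $\nu^*(V)\ge\nu(V)-360\delta\mu(V)$ on $\mathcal E$. Lemma 1 then gives a decision problem whose conditional value at each $V\in\mathcal E$ lies in $[\tau(V)-360\delta,\ \tau(V)]$. Add $180\delta$ to every payoff. ∎

### A.4 Proofs of Theorems 3 and 4

*Proof of Theorem 3.* Here $r=\rho/\mu$. By (6), $r(W\times V)=r(W)+r(V)$.

*Construction.* Fix $Y=\mathcal U^m$. For a nonzero vector of counts $c\in\mathbb Z_{\ge0}^Y$ with total $|c|$, let $K_c\subseteq Y^{|c|}$ be the corresponding cell of the tally. Put $f(c)=r(K_c)\ge0$ and $f(0)=0$.

The images of $K_c\times K_{c'}$ under permutations of the groups cover every point of $K_{c+c'}$ equally often. Lemma 6 therefore gives
$$f(c+c')\ge f(c)+f(c').$$
In particular, $f$ is monotone.

It also grows at most linearly. Fix an integer $L>1/\min_{y\in Y}\mu(y)$, and let $\hat c$ be the counts in $L|c|$ independent draws from $\mu^m$. By A2,
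$$L|c|\,r(Y)\ge\mathbb Ef(\hat c)\ge\Pr(\hat c\ge c)f(c).$$
The probability tends to one as $|c|\to\infty$. Applying this to multiples of $c$ and using superadditivity gives $f(c)\le Lr(Y)|c|$.

For $z\in\mathbb R_{\ge0}^Y$, define
$$h(z)=\sup\{sf(c):s\ge0,\ sc\le z\}.$$
This function is finite and positively homogeneous. Suppose that $c_n/n\to z$ and that each $c_n$ vanishes outside the support of $z$. We claim that $f(c_n)/n\to h(z)$. For the upper bound, eventually $c_n/n\le(1+\varepsilon)z$. For the lower bound, if $sc\le z$, then eventually $c_n\ge\lfloor(1-\varepsilon)sn\rfloor c$, and superadditivity applies.

The claim shows that $h$ is superadditive, hence concave. Let $H$ be its restriction to $\Delta(Y)$. It vanishes at point masses. The strong law of large numbers and bounded convergence give (1).

*Properties.* For a belief $q$ and a partition $S$, write $r_q(S)=\sum_{W\in S}q(W)r(W)$. Call $S$ *sufficient* for $q$ if $q(\cdot\mid W)=\mu(\cdot\mid W)$ on every cell with $q(W)>0$. The tally $T_n$ is sufficient for $q^n$. Refinements and products of sufficient partitions are sufficient.

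Refining a sufficient partition lowers $r_q$ by the $q$-average of the conditional values of the refinement. So if $S$ is sufficient for $q$, Lemma 5 gives
$$r_{q^N}(S^N\vee R)=Nr_q(S)-o(N),\qquad\text{uniformly over }|R|\le N^k.\tag{7}$$

Apply (7) with $q=\mu(\cdot\mid W)$, with $S$ reporting whether $W$ occurred, and with $R=T_N$. The result is $H(\mu(\cdot\mid W))=r(W)$. With (5), this proves (H1).

For (H2), let $T_n$ and $T'_n$ be the tallies associated with $q$ and $q'$, and let $J_n$ be the joint tally of $n$ pairs. Since $J_n$ refines $T_n\times T'_n$, we have $H(q\otimes q')\le H(q)+H(q')$. Conversely, apply (7) to the belief $q^l\otimes(q')^l$, with $S=T_l\times T'_l$ and $R=J_{lN}$. Since $S^N\vee R$ refines the sufficient partition $R$,
$$r_{(q\otimes q')^{lN}}(J_{lN})\ge N\big(r_{q^l}(T_l)+r_{(q')^l}(T'_l)\big)-o(N).$$
Divide by $lN$, let $N\to\infty$, and then let $l\to\infty$.

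For (H3), the difference is nonnegative by concavity. By (H2), appending idle groups does not change it, so for fixed $l$ we may take $n=lN$. Concavity, sufficiency and (7) give
$$\sum_{D\in R}q^n(D)H(q^n(\cdot\mid D))\ge r_{q^n}\big((T_l)^N\vee R\big)=Nr_{q^l}(T_l)-o(N).$$
Also $H(q^n)=nH(q)$. Divide by $n$ and take the same two limits.

*Uniqueness.* Let $H'$ have the stated properties. Apply (H1) to two experiments that differ by splitting $W$ into single profiles. This gives $H'(\mu(\cdot\mid W))=r(W)$. Then (H2) and (H3), with $R=T_n$, show that $H'$ satisfies (1). ∎

*Proof of Theorem 4.* The listed criteria satisfy A1–A5 and A7 by inspection. They are additive across groups, and refining by $R$ raises each by at most $\log|R|$. So they satisfy A6.

Conversely, assume A1–A7, and put $r=\rho/w$. By (4) or (6), $\varphi\circ r$ is additive over products, and it vanishes on single profiles. For a bijection $\pi$ as in A7, we have $F(\pi P)=F(P)$. Applying this also with fresh subjects appended gives $w(\pi W)=w(W)$ and $r(\pi W)=r(W)$.

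Call an event *flat* if all its profiles are rearrangements of one another. Suppose $W$ and $W'$ are flat and have the same size, and pick $u\in W$ and $u'\in W'$. Some admissible $\pi$ maps $W\times\{u'\}$ onto $\{u\}\times W'$. Hence there is a function $g$ with $\varphi(r(W))=g(|W|)$ for all flat $W$. Flat events of every size exist, and their products are flat, so $g(kl)=g(k)+g(l)$.

For a flat event $W$ of size $k$ containing $u$,
$$\frac{\rho(W)}k=w(\{u\})\,\frac{1-e^{-\gamma g(k)}}\gamma,$$
where the last fraction means $g(k)$ if $\gamma=0$. The function $-\rho$ differs from $\nu$ by a signed measure, so it is fractionally subadditive. Apply this to a flat event of size $k+1$ and its subsets of size $k$, each with weight $1/k$. We obtain $g(k+1)\ge g(k)$.

A monotone function with $g(kl)=g(k)+g(l)$ has the form $g(k)=c\log k$, as one sees by placing $k^n$ between consecutive powers of $2$. Here $c\ge0$.

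Let $\mathrm{Ent}$ denote Shannon entropy. A tally cell $K$ with frequencies $q$ is flat and has $\log|K|=n\,\mathrm{Ent}(q)+O(\log n)$. If $\gamma=0$, formula (1) therefore gives $H=c\,\mathrm{Ent}$. By (H1) and A1, $F$ is a positive multiple of Shannon entropy.

Now let $\gamma\ne0$ and put $\alpha=1-\gamma c$. By (4), $w(K)=w(\{u\})|K|^\alpha$ for every flat $K$ and $u\in K$. Apply Lemma 5 to the partition of $W^n$ into its polynomially many tally cells. This gives
$$\log w(W)=\lim_n\frac1n\log\sum_{K\subseteq W^n}w(K)=\max_{q\in\Delta(W)}\Big[\alpha\,\mathrm{Ent}(q)+\sum_uq(u)\log w(\{u\})\Big].$$

If $\alpha>0$, the maximum is $\alpha\log\sum_{u\in W}w(\{u\})^{1/\alpha}$. So $w=\mu^\alpha$, where $\mu(u)=w(\{u\})^{1/\alpha}$ defines an i.i.d. probability. Since $F$ is nonconstant, $\alpha\ne1$, and $1-\alpha=\gamma c$ has the sign of $\gamma$. By (B2), $F$ is an increasing transform of the Rényi entropy.

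If $\alpha\le0$, then $\gamma>0$ and the maximand is convex. So $w(W)=\max_{u\in W}w(\{u\})$, which is case (ii).

Finally, the argument for Theorem 1(b) shows that the weights $w$ of any listed criterion are determined by $\succcurlyeq$. They determine $\kappa$ in case (ii). In case (i), $\alpha$ is the unique solution of $\sum_{u\in\mathcal U}w(\{u\})^{1/\alpha}=1$, and $\mu$ follows. ∎
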